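\documentclass[reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hd}{\mathcal{H}^{d}}
\newcommand{\eps}{\varepsilon}
\usepackage[colorlinks=true,linkcolor=black]{hyperref}

\title[Second-order expansions on null sets]{Second-order expansions of rank-one convex functions on Lebesgue null sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A rank-one convex function $f$ is twice differentiable Lebesgue almost everywhere (Hirsch), and its Hessian is a measure (Cassese). We prove that at $|D^2f|$-almost every point, the jump and Cantor parts included, $f$ has a second-order expansion from below which is exact along a hypersurface. We also prove that the non-differentiability set of $f$ is $C^2$-rectifiable, and that the restriction of $f$ to any $C^2$ hypersurface is twice differentiable almost everywhere. All three statements fail for separately convex functions, and the last two fail in codimension two. The main tool is a double obstacle problem, which produces hypersurfaces along which $f$ is a viscosity subsolution.
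\end{abstract}
\maketitle

\section{Introduction}
This note carries the Alexandrov theorem for rank-one convex functions over to the singular part of the Hessian and to hypersurfaces. Throughout, $m,n\ge2$, $N=mn$ and $d=N-1$.

\begin{theorem}\label{thm.main}
Let $\Omega\subset\R^{m\times n}$ be open, let $f\colon\Omega\to\R$ be rank-one convex, and let $\Sigma$ be the set of points where $f$ is not differentiable.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $|D^2f|$-a.e.\ $x\in\Omega$ there are a quadratic polynomial $P$ and a Lipschitz hypersurface $\Gamma\ni x$ such that, as $z\to x$,
\begin{equation}\label{e.main}
f(z)\ge P(z)-o(|z-x|^2)\quad\text{in }\Omega,\qquad f(z)=P(z)+o(|z-x|^2)\quad\text{on }\Gamma .
\end{equation}
\item Countably many hypersurfaces of class $C^2$ cover $\Hd$-almost all of $\Sigma$.
\item If $M\subset\Omega$ is a $C^2$ hypersurface, then $f|_M$ is twice differentiable at $\Hd$-a.e.\ $x\in M$. More precisely, for $\Hd$-a.e.\ $x\in M$ there are quadratic polynomials $P_1,P_2$, with $P_1(h)-P_2(h)=o(|h|^2)$ for $x+h\in M$, such that
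\begin{equation}\label{e.wedge}
f(x+h)=\max\{P_1(h),P_2(h)\}+o\big(|h|^2+|h\cdot\nu|\big)\qquad\text{as }h\to0\text{ in }\R^{m\times n},
\end{equation}
where $\nu$ is a unit normal to $M$ at $x$.
\end{enumerate}
In particular, \eqref{e.wedge} holds at $\Hd$-a.e.\ point of $\Sigma$.
\end{theorem}

Here $f$ is rank-one convex if it is convex on every segment in $\Omega$ whose direction has rank one. Such a function is locally Lipschitz, see \cite{BKK}. Quadratic means of degree at most two, and twice differentiable means having a second-order Taylor expansion. By a Lipschitz hypersurface we mean a graph on which one entry of the matrix is a Lipschitz function of the others.

\begin{remark}
Hirsch \cite{Hirsch} proved that $f$ is twice differentiable Lebesgue a.e. This is contained in (iii): add a column $w$ on which $f$ does not depend and take $M=\{w_1=0\}$. Conversely, his version for separately convex functions, combined with Lemma \ref{lem.frame}, gives the first sentence of (iii) when $M$ is flat.

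Cassese \cite[Theorem 1.1]{Cassese} then proved that $D^2f$ is a Radon measure. He deduced Hirsch's theorem from this and observed that the singular part of $D^2f$ is positive semidefinite. Neither paper gives a second-order expansion at the points carrying that singular part. We use Cassese's theorem for (i), while (ii) and (iii) are independent of it.

For convex functions (ii) is due to Zaj\'i\v{c}ek \cite{Zajicek} and Alberti \cite{Alberti94}, and the second-order structure of the singular part is described in \cite{AA}. These results do not apply here, since $f$ need not be locally a difference of convex functions \cite[Section 6.1]{Cassese}.
\end{remark}

\begin{remark}
By (i) and Hirsch's theorem, a paraboloid touches $f$ from below at $(\mathcal L^N+|D^2f|)$-a.e.\ point. Given a ball $B\Subset\Omega$, take the supremum of all paraboloids with Hessian $-A\,I$ that lie below $f$ in $B$, and let $A\to\infty$. It follows that $f$ coincides with a semiconvex function outside a subset of $B$ of arbitrarily small $(\mathcal L^N+|D^2f|)$-measure.
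\end{remark}

\begin{remark}
Hirsch's theorem also holds for separately convex functions and on symmetric matrices. In both settings each of (i)--(iii) is false, even for functions whose Hessian is a measure. On $\R^{m\times n}$, the analogues of (ii) and (iii) in codimension two are false. The examples are in the appendix.
\end{remark}

\section{Proof}
The theorem is local. If $f$ is defined near $\{|x-x_0|\le2\rho\}$ and $A$ is large, then $c(x)=A(|x-x_0|-\frac32\rho)$ is below $f$ for $|x-x_0|\le\rho$ and above $f$ near $|x-x_0|=2\rho$. Using $\max\{f,c\}$ inside the larger ball and $c$ outside, we may assume that $\Omega=\R^{m\times n}$ and that $f$ is $L$-Lipschitz.

We write $x=(y,t)$, where $t=x_{11}$ and $y\in\R^d$ lists the other entries, and we put $e=e_1\otimes e_1$. Since rows and columns may be permuted, whatever is proved for $x_{11}$ holds for every entry. The balls $B_r$ lie in $\R^d$, and $Q_r=[-r,r]^N$. The one-sided derivatives $\partial_t^-f\le\partial_t^+f$ are a supremum and an infimum of difference quotients, so they are lower and upper semicontinuous respectively. In particular $Df$ is continuous on the complement of $\Sigma$.

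\subsubsection*{Ingredient 1: three facts on separately convex functions}\,

\noindent These are essentially known: see \cite{BKK} for (c), and compare (b) with \cite[Lemma 2.1]{Hirsch} and the proof of \cite[Corollary 1.2]{Cassese}.

\begin{lemma}\label{lem.sep}
Let $F,F_j\colon\R^N\to\R$ be separately convex.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $|\{F\ge F(w)\}\cap(w+Q_r)|\ge2^{-N}|Q_r|$ for all $w$ and $r$.
\item If $F_j$ converges locally in measure to a continuous function $F_\infty$, then it converges locally uniformly.
\item If all partial derivatives of $F$ exist at a point, then $F$ is differentiable there.
\end{enumerate}
\end{lemma}
\begin{proof}
The value of $F$ at the centre of a coordinate box is at most the mean of its values at the $2^N$ vertices. Hence the $2^N$ coordinate reflections about $w$ of the set in (a) cover $w+Q_r$, which proves (a).

For (b) let $A=1+\sup_{Q_{5r}}|F_\infty|$. For large $j$, (a) gives $F_j\le A$ on $Q_{4r}$, and there is $x_j\in Q_r$ with $F_j(x_j)\ge-A$. The box with centre $x_j$ and vertex $w\in Q_{2r}$ then gives $F_j(w)\ge-2^{N+1}A$. So the $F_j$ are bounded on $Q_{2r}$ and therefore equi-Lipschitz on $Q_r$, and (b) follows.

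For (c) we may assume that the point is $0$ and that $F$ and its partial derivatives vanish there. Any subsequential limit of $F(r\,\cdot)/r$ as $r\to0$ is Lipschitz, separately convex and zero on the axes. On each line parallel to an axis it is bounded and convex, hence constant. So every such limit vanishes.
\end{proof}

\subsubsection*{Ingredient 2: every hyperplane has a rank-one basis}\,

\begin{lemma}\label{lem.frame}
There are polynomial maps $\xi_1,\dots,\xi_d\colon\R^d\to\R^d$ such that, for every $q\in\R^d$, the vectors $\xi_k(q)$ form a basis and the matrices $\zeta_k(q)=(\xi_k(q),q\cdot\xi_k(q))$ have rank one.
\end{lemma}
\begin{proof}
Index the coordinates of $\R^d$ by the pairs $(i,j)\ne(1,1)$, and let $e_{ij}=e_i\otimes e_j$. If $i=1$ or $j=1$, take $\xi_{ij}=e_{ij}$. Otherwise take
\[
\xi_{ij}=e_{ij}+\sigma e_{1j}+\tau e_{i1},\qquad \sigma=1+q_{i1},\quad\tau=q_{ij}+\sigma q_{1j}.
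\]
Then $q\cdot\xi_{ij}=\tau+\tau q_{i1}=\sigma\tau$, so $\zeta_{ij}=(e_i+\sigma e_1)\otimes(e_j+\tau e_1)$. The matrix with columns $\xi_{ij}$ is triangular with unit diagonal.
\end{proof}

We record two consequences. First, these directions can be tilted out of their hyperplane. For fixed $q$ let $\pi(y,t)=t-q\cdot y$. The rank-one matrices $\zeta_k^\theta=\zeta_k(q+\theta\xi_k(q))$ satisfy
\begin{equation}\label{e.tilt}
\pi(\zeta_k^\theta)=\theta\,|\xi_k(q)|^2+O(\theta^2).
\end{equation}
Second, the matrix $a(q)=\sum_k\xi_k(q)\otimes\xi_k(q)$ is positive definite and polynomial in $q$. Let $F$ be smooth and rank-one convex, let $v$ be $C^2$, and put $g(y)=F(y,v(y))$. With $\xi_k,\zeta_k$ evaluated at $Dv$, the chain rule gives $D^2g(\xi_k,\xi_k)=D^2F(\zeta_k,\zeta_k)+\partial_tF\,D^2v(\xi_k,\xi_k)$. Summing over $k$,
\begin{equation}\label{e.chain}
a(Dv):D^2g\ \ge\ \partial_tF(y,v)\;a(Dv):D^2v .
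\end{equation}

\subsubsection*{Ingredient 3: subsolutions have expansions from above}\,

\noindent We call $g\in C(\overline B)$ a \emph{subsolution} in the ball $B\subset\R^d$ if $\sup_{I\le A\le\Lambda I}A:D^2g\ge0$ in the viscosity sense for some $\Lambda\ge1$. This is the case if $g$ is a uniform limit of $C^2$ functions $g_j$ with $a_j(y):D^2g_j\ge-\eps_j$, where $\eps_j\to0$ and the eigenvalues of $a_j(y)$ stay in a compact subset of $(0,\infty)$. As in \cite{Hirsch}, we rely on Lin's estimate \cite{Lin}, in the form \cite[Theorem 2.1]{Mooney}. It implies that a subsolution in $B_2$ is touched from above in $\overline B_2$ by a paraboloid at a.e.\ point of $B_1$.

\begin{lemma}\label{lem.sub}
Let $g$ be a subsolution in $B_2$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Almost all of $B_1$ is covered by countably many sets on each of which $g$ agrees with a $C^2$ function.
\item For a.e.\ $y_0\in B_1$ there is a quadratic polynomial $P$ such that $g\le P+o(|y-y_0|^2)$, and $g=P+o(|y-y_0|^2)$ on a set of density one at $y_0$.
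\end{enumerate}
\end{lemma}
\begin{proof}
Let $g_k$ be the infimum of all paraboloids with Hessian $kI$ that lie above $g$ in $\overline B_2$. Then $g_k\ge g$, the function $g_k-\frac k2|y|^2$ is concave in $B_2$, and the sets $\{g_k=g\}$, $k\in\mathbb N$, cover almost all of $B_1$. A concave function agrees locally with a $C^2$ function outside a set of arbitrarily small measure \cite{Alberti94}, which gives (a). Alexandrov's theorem for $g_k$, at density points of $\{g_k=g\}$, gives (b).
\end{proof}

\subsubsection*{Ingredient 4: the floor of a valley is twice differentiable}\,

\noindent For $\lambda\in\R$ let $I_\lambda(y)$ be the set of minimum points of the convex function $t\mapsto f(y,t)-\lambda t$. The \emph{valley} $V_\lambda$ is the set of points $(y_0,t_0)$ for which there is $K\in\mathbb N$ with
\begin{equation}\label{e.valley}
\emptyset\ne I_\lambda(y)\subset\{t\colon|t-t_0|\le K|y-y_0|\}\qquad\text{whenever }|y-y_0|\le1/K .
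\end{equation}
For convex $f$ the minimum value is convex in $y$, and this is the basis of Zaj\'i\v{c}ek's argument \cite{Zajicek}. For us it need not even be subharmonic: $f=t^2+\det$ on $\R^{2\times2}$ and $\lambda=0$ give $-\frac14x_{22}^2-x_{12}x_{21}$. The next lemma is the substitute. Its idea is to choose $v$ so that the two factors on the right of \eqref{e.chain} have the same sign.

\begin{lemma}\label{lem.obstacle}
The valley $V_\lambda$ is covered by countably many sets $\{(y,v(y))\colon y\in E\}$ of the following kind. The function $v$ is Lipschitz on a ball $B$, the set $E$ is a compact subset of the closed concentric ball of half the radius, and
\begin{enumerate}[label=\textup{(\alph*)}]
\item $g(y)=f(y,v(y))-\lambda v(y)$ is a subsolution in $B$;
\item for some $K$ we have $\emptyset\neq I_\lambda(y)\subset\{t\colon|t-v(y')|\le K|y-y'|\}$ for all $y\in B$ and $y'\in E$.
\end{enumerate}
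\end{lemma}
\begin{proof}
It suffices to treat, for fixed $K$, the points satisfying \eqref{e.valley} whose $y$-coordinate is within $1/(4K)$ of that of a given one. Subtract $\lambda t$ from $f$, move the given point to the origin and replace $f$ by $4Kf(\cdot/4K)$. Then $\lambda=0$, and we have to cover a set $V\subset\overline B_1\times[-K,K]$ whose points satisfy the inclusion in \eqref{e.valley} for $|y-y_0|\le4$. Define the $K$-Lipschitz functions
\[
\psi^+(y)=\inf_{(y_0,t_0)\in V}\big(t_0+K|y-y_0|\big),\qquad\psi^-(y)=\sup_{(y_0,t_0)\in V}\big(t_0-K|y-y_0|\big).
\]
They satisfy $\psi^-\le K(2-|y|)$ and $\psi^+\ge-K(2-|y|)$. For $y\in B_3$ we have $\emptyset\ne I_0(y)\subset[\psi^-(y),\psi^+(y)]$. Hence, in $B_3\times\R$,
\begin{equation}\label{e.signs}
\partial_t^\pm f\ge0\ \text{ on }\{t>\psi^+\},\qquad\partial_t^\pm f\le0\ \text{ on }\{t<\psi^-\}.
\end{equation}
Let $B=B_2$ and $E=\{\psi^+=\psi^-\}\cap\overline B_1$. Any $v$ with $\psi^-\le v\le\psi^+$ satisfies (b), and its graph over $E$ contains $V$. It remains to find such a $v$ which is Lipschitz and satisfies (a).

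\smallskip\emph{The penalized problem.} For $0<\eps<1$ put $b_\eps(y,t)=\eps t+\eps^{-1}(t-\psi^+(y))_+-\eps^{-1}(\psi^-(y)-t)_+$. For $\sigma\in[0,1]$ consider
\begin{equation}\label{e.pen}
a(Dv):D^2v=\sigma\,b_\eps(y,v)\ \text{ in }B_2,\qquad v=0\ \text{ on }\partial B_2 .
\end{equation}
We claim that every solution $v\in C^2(\overline B_2)$ is $K$-Lipschitz. If $\sigma=0$, then $v=0$ by the maximum principle, so let $\sigma>0$.

For a unit vector $p$, the affine function $\ell(y)=K(2-p\cdot y)$ satisfies $\ell\ge\max\{0,\psi^-\}$ on $\overline B_2$. At a positive maximum of $v-\ell$ the left side of \eqref{e.pen} would be nonpositive and the right side positive. So $v\le\ell$. Varying $p$ and arguing symmetrically from below, we get $|v|\le K(2-|y|)$.

Consequently, for fixed $h$, the function $v(y+h)-v(y)-K|h|$ is nonpositive on the boundary of $B_2\cap(B_2-h)$. At a positive interior maximum we would have $Dv(y+h)=Dv(y)$ and $D^2v(y+h)\le D^2v(y)$, and therefore $b_\eps(y+h,v(y+h))\le b_\eps(y,v(y))$. This is impossible, because $v$, $v-\psi^+$ and $v-\psi^-$ are all larger at $y+h$ than at $y$. The claim follows.

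For a quasilinear elliptic equation in a ball, with $C^1$ leading coefficients and a H\"older continuous lower-order term, a $C^1$ bound for the solutions of \eqref{e.pen} that is uniform in $\sigma$ implies solvability in $C^{2,\alpha}(\overline B_2)$ for $\sigma=1$ \cite[Theorem 13.8]{GT}. Let $v_\eps$ be such a solution. Along a sequence $\eps\to0$, the $v_\eps$ converge uniformly to a $K$-Lipschitz function $v$.

\smallskip\emph{The limit lies between the obstacles.} Suppose that $v>\psi^+$ on a closed ball in $B_2$, with centre $y_1$ and radius $\rho$. On this ball $a(Dv_\eps):D^2v_\eps\to+\infty$ uniformly. But $v_\eps-2K\rho^{-1}|y-y_1|^2$ has an interior maximum in the ball. There $D^2v_\eps\le4K\rho^{-1}I$, and $a(Dv_\eps)$ is bounded, a contradiction. Thus $v\le\psi^+$, and likewise $v\ge\psi^-$.

\smallskip\emph{The subsolution property.} Let $f_\eps$ be a mollification of $f$ at radius $\eps^2$. It is rank-one convex and $L$-Lipschitz. By \eqref{e.signs}, over $B_2$ we have $\partial_tf_\eps\ge0$ where $t-\psi^+>(1+K)\eps^2$, and $\partial_tf_\eps\le0$ where $\psi^--t>(1+K)\eps^2$. So \eqref{e.chain}, applied to $g_\eps(y)=f_\eps(y,v_\eps(y))$, gives
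\[
a(Dv_\eps):D^2g_\eps\ge\partial_tf_\eps(y,v_\eps)\,b_\eps(y,v_\eps)\ge-2KL\eps-(1+K)L\eps .
\]
Since $|Dv_\eps|\le K$ and $g_\eps\to g$ uniformly, (a) follows.
\end{proof}

\begin{lemma}\label{lem.floor}
For every $\lambda$, the expansion \eqref{e.main} holds at $\Hd$-a.e.\ point of $V_\lambda$.
\end{lemma}
\begin{proof}
Let $v,E,g$ be as in Lemma \ref{lem.obstacle}. As $v$ is Lipschitz, it is enough to consider $x=(y_0,v(y_0))$, where $y_0$ is a density point of $E$ at which $v$ is differentiable and Lemma \ref{lem.sub}(b) holds for $g$. Translate $x$ to $0$ and subtract an affine function from $f$, so that $\lambda=0$ and the polynomial in Lemma \ref{lem.sub}(b) is a quadratic form $S$. Since $I_0(y)=\{v(y)\}$ on $E$, there is a set $G\subset E$ of density one at $0$ with
\begin{equation}\label{e.known}
f(y,v(y))\le S(y)+o(|y|^2)\ \text{ in }B,\qquad\min_tf(y,t)=S(y)+o(|y|^2)\ \text{ on }G .
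\end{equation}
We show that $\min_tf(y,t)\ge S(y)-o(|y|^2)$ without the restriction to $G$. This gives \eqref{e.main}, with $P(y,t)=S(y)$ and $\Gamma$ the graph of $v$.

Let $r_j=|y_j|\to0$ with $y_j/r_j\to\bar y$, and let $t_j\in I_0(y_j)$. Put $q=Dv(0)$, and evaluate $\xi_k,\zeta_k$ at $q$. There are points of $E$ at distance $o(r_j)$ from $y_j$, so Lemma \ref{lem.obstacle}(b) gives
\[
z_j:=(y_j,t_j)/r_j\to(\bar y,q\cdot\bar y).
\]
Set $F_j(z)=r_j^{-2}f(r_jz)$ and $v_j(y)=r_j^{-1}v(r_jy)$, so that $v_j\to q\cdot y$ locally uniformly. We must prove that $\liminf F_j(z_j)\ge S(\bar y)$.

Fix $\eta>0$ and choose $y_j^*\in r_j^{-1}G$ with $y_j^*\to\bar y+\eta\sum_k\xi_k$. For $(s,\theta)\in\R^d\times\R^d$ define
\[
\omega_k=s_k\zeta_k^{\theta_k},\qquad z^k=z_j+\omega_1+\dots+\omega_k,\qquad w^k=z^k+\omega_k\qquad(k=1,\dots,d).
\]
Writing $y(\cdot)$ and $t(\cdot)$ for the components of a matrix, we want to solve the $2d$ equations
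\begin{equation}\label{e.system}
y(z^d)-y_j^*=0,\qquad t(w^k)-v_j(y(w^k))=0\quad(k=1,\dots,d).
\end{equation}
The left sides are continuous in $(s,\theta)$. As $j\to\infty$ they converge locally uniformly to the smooth map with components
\[
\sum_k\big(y(\omega_k)-\eta\xi_k\big),\qquad\pi(\omega_1+\dots+\omega_{k-1}+2\omega_k)\quad(k=1,\dots,d).
\]
This map vanishes at $s=(\eta,\dots,\eta)$, $\theta=0$, and its differential there is invertible. Indeed, the $s$-derivative of the first block has columns $\xi_k$. By \eqref{e.tilt}, the $s$-derivative of the second block is zero, and its $\theta$-derivative is triangular with diagonal entries $2\eta|\xi_k|^2$. By the stability of the Brouwer degree, \eqref{e.system} has solutions for large $j$, with $\omega_k\to\eta\zeta_k$.

With $z^0=z_j$, the point $z^k$ is the midpoint of the rank-one segment $[z^{k-1},w^k]$. So $F_j(z^{k-1})\ge2F_j(z^k)-F_j(w^k)$, and by iteration
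\[
F_j(z_j)\ge2^dF_j(z^d)-\sum_{k=1}^d2^{k-1}F_j(w^k).
\]
The point $z^d$ lies over $r_j^{-1}G$, and the points $w^k$ lie on the graph of $v_j$. Hence \eqref{e.known} yields
\[
\liminf_jF_j(z_j)\ge2^dS\big(\bar y+\eta(\xi_1+\dots+\xi_d)\big)-\sum_{k=1}^d2^{k-1}S\big(\bar y+\eta(\xi_1+\dots+\xi_{k-1}+2\xi_k)\big).
\]
As $\eta\to0$, the right side tends to $S(\bar y)$.
\end{proof}

\subsubsection*{Ingredient 5: singular points lie in valleys}\,

\begin{lemma}\label{lem.cone}
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\partial_t^-f(x)<\lambda<\partial_t^+f(x)$, then $x\in V_\lambda$.
\item Let $x\notin\Sigma$ and let $\nu$ be a unit vector with $\nu_{11}\ne0$. Suppose that for every rank-one $\zeta$ with rational entries and $\zeta\cdot\nu\ne0$,
\begin{equation}\label{e.halfspace}
\{h\colon\partial_\zeta f(x+rh)>\partial_\zeta f(x)\}\longrightarrow\{h\colon(\zeta\cdot\nu)(h\cdot\nu)>0\}
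\end{equation}
locally in measure as $r\to0$. Then $x\in V_\lambda$ for $\lambda=\partial_tf(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We may take $x=0$ and $\lambda=0$. For some $\delta>0$ we have $f(0,t)-f(0,0)\ge\delta|t|$. Therefore $f(y,t)-f(y,0)\ge\delta|t|-2L|y|$, and \eqref{e.valley} holds for any integer $K\ge2L/\delta$.

(b) We may take $x=0$, $Df(0)=0$ and $\nu_{11}>0$. Put $F_r(h)=f(rh)$ and $W=\{h\cdot\nu>0\}$. Then $W=\{\pi>0\}$ for a suitable $q$.

\smallskip\emph{Monotonicity in measure.} We claim that for every $\omega\in W$ and every compact $Y\subset W$,
\begin{equation}\label{e.monotone}
|\{h\in Y\colon F_r(h+\omega)\le F_r(h)\}|\to0\qquad\text{as }r\to0 .
\end{equation}
If $\omega$ is a positive multiple of a rational rank-one $\zeta\in W$, this follows from \eqref{e.halfspace} and convexity along $\zeta$. The property passes to finite sums, so it holds on the convex cone generated by these $\zeta$. The closure of this cone contains all rank-one matrices in $W$. By \eqref{e.tilt} it therefore contains $\pm\zeta_k(q)$ as well as $e$, so it equals $\overline W$. A convex set contains the interior of its closure, and the claim follows.

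\smallskip\emph{Pointwise monotonicity.} We claim that $\partial_t^-F_r>0$ on any compact subset of $W$ once $r$ is small. Otherwise there are $r_j\to0$ and $z_j\to z\in W$ such that $F_j=F_{r_j}$ satisfies $\partial_t^-F_j(z_j)\le0$. By \eqref{e.tilt} there is a basis $\beta_1=e,\beta_2,\dots,\beta_N$ of rank-one matrices in $W$. The simplices
\[
T_j=\Big\{z_j-\sum_i\tau_i\beta_i\colon\tau_i\ge0\Big\}\cap\big\{h\cdot\nu\ge\tfrac12z\cdot\nu\big\}
\]
converge to a simplex $T$ with apex $z$. Let $\ell_j=F_j(w_j)$ be the maximum of $F_j$ on the base $T_j\cap\{h\cdot\nu=\frac12z\cdot\nu\}$. Along a subsequence, $w_j\to w$.

The edge from $z_j$ in direction $-e$ ends on the base, so $\partial_t^-F_j(z_j)\le0$ gives $F_j(z_j)\le\ell_j$. A point $z_j-\sum_{l\le i}\tau_l\beta_l$ of $T_j$ lies on a segment in direction $\beta_i$ which joins $z_j-\sum_{l<i}\tau_l\beta_l$ to the base. By induction on $i$, we get $F_j\le\ell_j$ on all of $T_j$.

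Choose $\omega\in W$ and $\rho>0$ such that $w+Q_{2\rho}\subset W$ and $w+\omega+Q_{2\rho}$ lies in the interior of $T$. By Lemma \ref{lem.sep}(a), for large $j$ we have
\[
F_j(h)\ge\ell_j\ge F_j(h+\omega)
\]
on a subset of $w_j+Q_\rho$ of measure at least $2^{-N}|Q_\rho|$. This contradicts \eqref{e.monotone}.

\smallskip
Apply the last claim to $\{|h|=1,\ h\cdot\nu\ge\nu_{11}/2\}$, both for $f$ and for $f(-\,\cdot)$, which satisfies the same hypothesis. We obtain $\partial_t^-f(h)>0>\partial_t^+f(-h)$ for all small $h\ne0$ with $h\cdot\nu\ge\frac12\nu_{11}|h|$. This cone contains $\{t\ge K|y|\}$ for large $K$, and \eqref{e.valley} follows after enlarging $K$.
\end{proof}

\begin{proof}[Proof of the Theorem]
\emph{Step 1: hypersurfaces.}
\smallskip

Locally, after a permutation and a rescaling, $M$ is the graph $t=\psi(y)$ of some $\psi\in C^2(\overline B_2)$. Let $u(y)=f(y,\psi(y))$. Applying \eqref{e.chain} to mollifications of $f$, we see that $u+A|y|^2$ is a subsolution for large $A$. Thus a.e.\ $y_0\in B_1$ has two properties: $u$ has a second-order expansion along a set of density one at $y_0$, and the functions $\alpha(y)=\partial_t^-f(y,\psi(y))$ and $\beta(y)=\partial_t^+f(y,\psi(y))$ are approximately continuous at $y_0$.

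Move $(y_0,\psi(y_0))$ to the origin and assume $f(0)=0$. Write the expansions of $u$ and $\psi$ as $p\cdot y+S(y)$ and $q\cdot y+R(y)$, with quadratic forms $S$ and $R$. Consider the parabolic rescalings
\[
F_r(y,s)=r^{-2}\big(f(ry,\,r\,q\cdot y+r^2s)-r\,p\cdot y\big).
\]
By Lemma \ref{lem.frame} they are separately convex in the basis consisting of the vectors $(\xi_k(q),0)$ and $(0,1)$. The functions $s_r=s-r^{-2}(\psi(ry)-r\,q\cdot y)$ converge locally uniformly to $s-R(y)$, and
\[
F_r(y,s)=\frac{u(ry)-r\,p\cdot y}{r^2}+\frac{f(ry,\psi(ry)+r^2s_r)-f(ry,\psi(ry))}{r^2}.
\]
The first term converges locally in measure to $S(y)$. The second is at least $\max\{\alpha(ry)s_r,\beta(ry)s_r\}$, by convexity in $t$. By the semicontinuity of $\partial_t^\pm f$ it is at most $\max\{\alpha(0)s_r,\beta(0)s_r\}+o(1)$, locally uniformly. Hence
\[
F_r\to F(y,s):=S(y)+\max\big\{\alpha(0)(s-R(y)),\,\beta(0)(s-R(y))\big\}
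\]
locally in measure, and then locally uniformly by Lemma \ref{lem.sep}(b).

Given $h=(y,t)$, take $s=t-q\cdot y$ and $r^2=|y|^2+|s|$. Since $r^2F(y/r,s/r^2)=F(y,s)$, we get
\[
f(h)=p\cdot y+F(y,s)+o(|y|^2+|s|).
\]
As $s$ is a fixed multiple of $h\cdot\nu$, this is \eqref{e.wedge}. On $M$ we have $s=O(|y|^2)$ and $s-R(y)=o(|y|^2)$, which gives the remaining assertions of (iii).

\medskip\emph{Step 2: the non-differentiability set.}
\smallskip

By Lemma \ref{lem.sep}(c), some partial derivative fails to exist at each point of $\Sigma$. We may restrict attention to the points where $\partial_t^-f<\partial_t^+f$. By Lemma \ref{lem.cone}(a), each of them lies in $V_\lambda\cap V_{\lambda'}$ for some rational $\lambda<\lambda'$. Let $(v,E,g)$ and $(v',E',g')$ be pieces given by Lemma \ref{lem.obstacle} for $\lambda$ and $\lambda'$. Their graphs meet over the set $\{y\in E\cap E'\colon v(y)=v'(y)\}$, and on this set
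\[
v=\frac{g-g'}{\lambda'-\lambda}.
\]
By Lemma \ref{lem.sub}(a), almost all of this set is covered by countably many sets on each of which $v$ agrees with a $C^2$ function. The graph of $v$ over the remaining null set is $\Hd$-null. This proves (ii).

\medskip\emph{Step 3: the Hessian measure.}
\smallskip

By \cite[Theorem 1.1]{Cassese}, $Df\in BV_{\rm loc}$. For the absolutely continuous part of $|D^2f|$, statement (i) follows from Hirsch's theorem, with any $\Gamma$. The set $\Sigma$ is covered by countably many valleys, taken with respect to the various entries. By Lemma \ref{lem.floor}, \eqref{e.main} holds $\Hd$-a.e.\ on $\Sigma$. It then holds $|D^2f|$-a.e.\ on $\Sigma$, since the derivative of a $BV$ function does not charge $\Hd$-null sets \cite[Lemma 3.76]{AFP}.

It remains to treat $\mu$, the singular part of $|D^2f|$ restricted to the complement of $\Sigma$. By Alberti's rank-one theorem \cite{Alberti93}, the density of $D^2f$ with respect to $|D^2f|$ has rank one $\mu$-a.e. It is symmetric, and its trace is nonnegative because $\Delta f\ge0$. So it equals $\nu\otimes\nu$ for a Borel field of unit vectors $\nu$.

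Fix $\zeta$ and let $u=\partial_\zeta f\in BV_{\rm loc}$, which is continuous on the complement of $\Sigma$. On $\{\zeta\cdot\nu\ne0\}$ we have $\mu\ll|Du|$, and $Du/|Du|=\operatorname{sign}(\zeta\cdot\nu)\,\nu$ holds $\mu$-a.e.\ there. Let $\partial^*_\lambda$ be the reduced boundary of $\{u>\lambda\}$ and $n_\lambda$ its inner normal. The coarea formula and De Giorgi's theorem \cite[Theorems 3.40 and 3.59]{AFP} state that, for bounded Borel sets $Z$,
\begin{equation}\label{e.coarea}
|Du|(Z)=\int_\R\Hd(Z\cap\partial^*_\lambda)\,d\lambda,\qquad Du(Z)=\int_\R\int_{Z\cap\partial^*_\lambda}n_\lambda\,d\Hd\,d\lambda,
\end{equation}
and that the blow-ups of $\{u>\lambda\}$ at a point of $\partial_\lambda^*$ converge in measure to $\{h\cdot n_\lambda>0\}$. Comparing the two formulas gives $n_\lambda=Du/|Du|$ at $\Hd$-a.e.\ point of $\partial^*_\lambda$, for a.e.\ $\lambda$. Moreover $u=\lambda$ on $\partial_\lambda^*\setminus\Sigma$, by continuity. The set of points $x\notin\Sigma$ at which the blow-ups of $\{u>u(x)\}$ do not converge to $\{h\cdot Du/|Du|(x)>0\}$ is Borel, and by \eqref{e.coarea} it is $|Du|$-null. Thus \eqref{e.halfspace} holds at $\mu$-a.e.\ $x$ with $\zeta\cdot\nu(x)\ne0$.

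Some entry of $\nu(x)$ is nonzero, so it suffices to work on $\{\nu_{11}\ne0\}$. Let $\zeta$ run through the rational rank-one matrices. By Lemma \ref{lem.cone}(b), $\mu$-almost all of $\{\nu_{11}\ne0\}$ lies in a Borel set $X\subset\{\nu_{11}\ne0\}\setminus\Sigma$ such that
\[
X\cap\{\partial_tf=\lambda\}\subset V_\lambda\qquad\text{for every }\lambda .
\]
The points at which \eqref{e.main} holds form an analytic set, namely the projection of a Borel set of triples $(x,P,\Gamma)$. This set is $\mu$-measurable, so it is enough to show that $\mu(Z)=0$ for every compact $Z\subset X$ on which \eqref{e.main} fails. By Lemma \ref{lem.floor}, $\Hd(Z\cap\{\partial_tf=\lambda\})=0$ for every $\lambda$. Now \eqref{e.coarea} with $u=\partial_tf$ gives $|Du|(Z)=0$, and hence $\mu(Z)=0$. This proves (i).
\end{proof}

\appendix
\section{Counterexamples}
Both examples below come from one construction. For traces of separately convex functions see Kurka and Pokorn\'y \cite{KP}. The function $f_1$ is a variant of Cassese's extension of $C^{1,\mathrm{Dini}}$ functions from the conformal matrices \cite[Section 6.1]{Cassese}, and $f_2$ is obtained by bending its singular set.

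\begin{proposition}
Let $(s,z,w)\in\R\times\R^k\times\R^l$ be linear coordinates, with $k\ge1$ and $l\ge0$. There are $\gamma\in C^1(\R)$ and Lipschitz functions $f_1,f_2$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is no point at which $\gamma$ has a second-order expansion along a set of density one.
\item $f_1$ and $f_2$ are convex on every line whose direction lies in $\{|s|\le|z|\}$.
\item $f_1(s,0,w)=\gamma(s)$. The non-differentiability sets of $f_1$ and $f_2$ are $\{z=0\}$ and $\{z=\gamma(s)e_1\}$.
\item If $k=1$, then $Df_1,Df_2\in BV_{\rm loc}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $r_j=2^{-j^2}$ and $c_j=\kappa2^{-j}$ for $j\ge1$, with $\kappa>0$ small. Let $\chi$ be smooth and supported in the unit ball of $\R^k$, with $\chi(0)=1$. Put
\[
H(s,z)=\sum_jc_jr_j\,\chi(z/r_j)\cos(s/r_j),\qquad\gamma=H(\cdot,0),\qquad\beta(\rho)=\sum_j\frac{c_j}{r_j}\Big(2-\frac\rho{r_j}\Big)_+ .
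\]
Then $H\in C^1$ and $|DH|\le C\kappa$. Where $z\ne0$, $H$ is smooth and $|D^2H|\le C\beta(|z|)$. Here and below $C$ does not depend on $\kappa$. Also $\int_0^\infty\beta=2\kappa$ and $\rho\beta(\rho)\le\kappa$.

For (a), fix $s_0$. Expanding the terms with index $i<j$ to first order, we find affine functions $\ell_j$ such that
\[
\Big|\frac{\gamma(s_0+r_j\sigma)-\ell_j(\sigma)}{c_jr_j}-\cos\Big(\frac{s_0}{r_j}+\sigma\Big)\Big|\le\sum_{i<j}\frac{c_ir_j}{c_jr_i}+\sum_{i>j}\frac{c_ir_i}{c_jr_j}\to0\qquad(|\sigma|\le1).
\]
Since $r_j^2=o(c_jr_j)$, an expansion as in (a) would make some function $\cos(\theta+\sigma)$ a limit in measure of affine functions on $[-1,1]$. This is impossible.

Define $\Psi(z)=\Phi(|z|)$, where $\Phi(0)=0$ and $\Phi'(\rho)=1+\frac1{2\kappa}\int_0^\rho\beta\in[1,2]$. This function is convex and is not differentiable at $0$. Elsewhere it is $C^2$, and $D^2\Psi\ge\frac1{2\kappa}\beta(|z|)I$ because $\Phi'(\rho)/\rho\ge\beta(\rho)/\kappa$. The equation $z=u+H(s,u)e_1$ defines a $C^1$ map $u(s,z)$ with $|Du-Dz|\le C\kappa$. Where $u\ne0$, it is smooth and $|D^2u|\le C\beta(|u|)$. Set
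\[
f_1=\Psi(z)+H(s,z),\qquad f_2=\Psi(u(s,z)).
\]
Then (c) is clear. For $k=1$, the gradients are bounded and the Hessians are locally integrable on both sides of a $C^1$ hypersurface, which gives (d).

For (b), take a line with direction $(s',z',w')$, where $|s'|\le|z'|$. If $z'=0$, both functions are constant on it. Otherwise $\dot u=z'+O(\kappa|z'|)$, so each of $z$ and $u$ vanishes at most once on the line. Away from these points,
\[
\ddot f_1\ge\Big(\frac1{2\kappa}-C\Big)\beta(|z|)|z'|^2\ge0,\qquad\ddot f_2\ge\Big(\frac1{8\kappa}-C\Big)\beta(|u|)|z'|^2\ge0 .
\]
Where $z=0$ the derivative of $f_1$ jumps upwards, and where $u=0$ the function $f_2$ has a minimum. So both are convex on the line.
\end{proof}

By (a), $\gamma$ agrees with a $C^2$ or a semiconvex function only on a null set. Hence $\gamma$ is touched from below by a parabola only on a null set. By Fubini's theorem, the $C^1$ manifold $\{z=\gamma(s)e_1\}$ meets every $C^2$ manifold of the same dimension in a null set.

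\emph{Separately convex functions and symmetric matrices.} Take $k=1$. In the first case let $z=x_1+x_2$ and $s=x_1-x_2$. In the second let $z=x_{11}+x_{22}$ and $s=x_{11}-x_{22}$. The coordinate directions, respectively the symmetric rank-one directions, satisfy $|s|\le|z|$. The measure $|D^2f_1|$ charges the hyperplane $\{z=0\}$ with constant positive density, so $f_1$ violates both (i) and (iii). The function $f_2$ violates (ii).

\emph{Codimension two.} On $\R^{m\times n}$ take $k=2$, $z=(x_{11}+x_{22},\,x_{12}-x_{21})$ and $s=x_{11}-x_{22}$. A rank-one matrix satisfies $|z|^2=s^2+(x_{12}+x_{21})^2$, so $f_1$ and $f_2$ are rank-one convex. The restriction of $f_1$ to the subspace $\{z=0\}$ is nowhere twice differentiable. The non-differentiability set of $f_2$ is a manifold of codimension two with no $C^2$-rectifiable subset of positive $\mathcal H^{N-2}$-measure.

\end{document}
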